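\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
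\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bL}{\overline{\Lambda}}

\title{The McKay correspondence for log terminal orders\\
and characterisations of canonical orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Hacking and Ingalls classified canonical orders over surfaces. They checked case by case
that these orders are Gorenstein and satisfy a numerical McKay correspondence. Chan later proved a
derived McKay correspondence for every type except $DL_n$. We prove a derived McKay correspondence
for all log terminal orders, without using their classification. The minimal resolution has a
tilting bundle. Its derived category embeds in that of the twisted skew group ring, and the
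complement has a full exceptional collection of explicit length. The complement vanishes exactly for
canonical orders, which settles type $DL_n$. We also prove converses to the Gorenstein and numerical
McKay theorems, and give a single group-theoretic criterion for an order to be canonical.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $0$. Let $(R,\m)$ be a complete local
normal $k$-domain of dimension $2$ with residue field $k$, and put $Z=\Spec R$. Let $A$ be a normal
$R$-order, in the sense of \cite{CI,CHI}, in a central simple algebra $k(A)$. Its minimal
resolution consists of a resolution $f\colon Y\to Z$ and a terminal order $\cA$ on $Y$. Modules are
right modules unless stated otherwise. We write $D^b$ for the bounded derived category of coherent
(or finitely generated) modules.

For a curve $C\subset Z$, let $r_C$ be the number of simple modules over the localisation $A_C$.
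This is the number of connected components of the ramification cover of $C$. Put
\begin{align*}
n&=\text{the number of exceptional curves $E_1,\dots,E_n$ of $f$},\\
\nu&=\text{the number of indecomposable reflexive $A$-modules},\\
\delta&=\textstyle\sum_{C\subset Z}(r_C-1).
\end{align*}
Thus $\delta=0$ if and only if $A$ is maximal.

Call a reflexive module $M$ \emph{balanced} if, for every $C$, the $r_C$ simple modules occur
equally often in $M_C/M_C\rad A_C$. Call $M$ \emph{permissible} if it is nonzero, balanced, and not
a direct sum of two nonzero balanced modules. These are the permissible modules of
\cite[\S8]{CHI}; see Lemma~\ref{lem:group}. Let $\tau M$ be the reflexive hull of
$M\otimes_A\omega_A$, where $\omega_A=\Hom_R(A,\omega_R)$. The order $A$ is \emph{Gorenstein} if
$\omega_A\cong A$ as a left module and as a right module.

The order $A$ is log terminal if and only if $\nu<\infty$ \cite[\S5]{CHI}. In that case let
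$\Lambda$ be the endomorphism ring of the direct sum of the indecomposable reflexive modules. It is
Morita equivalent to a twisted skew group ring $k[[u,v]]*_cG$, with $G\subset GL_2(k)$ finite and
$c\in H^2(G,k^\times)$ \cite[\S4]{CHI}.

\subsection*{Previous results}

Chan, Hacking and Ingalls \cite{CHI} classified canonical orders. From the classification they
deduced that a canonical order is Gorenstein and has exactly $n+1$ permissible modules. D.~Chan
\cite[Thm.~1.1]{Chan} proved that $D^b(\cA)\simeq D^b(\Lambda)$ for canonical orders of every type
other than $DL_n$, and left that type open. Log terminal orders were classified by Artin \cite{Art}
and by Reiten and Van den Bergh \cite{RVdB}. The two lists were matched in \cite{CI2}. K.~Chan
\cite{KC} proved that log terminal orders are numerically rational.

More is known for a commutative quotient singularity $A=R$. Wunram \cite{Wun} matched exceptional
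curves with special modules, and these modules give a tilting bundle \cite{VdB,Wem}. Ishii and Ueda
\cite{IU} embedded $D^b(Y)$ in $D^b(\Lambda)$ so that the complement has a full exceptional
collection. Kawamata \cite{Kaw} treated groups with pseudo-reflections. These results have no
Brauer twist.

\subsection*{New results}

\begin{mainthm}\label{thm:A}
Let $A$ be any log terminal order.
\begin{enumerate}
\item The order $\cA$ has a tilting bundle $T=T_1\oplus\dots\oplus T_s$, with the $T_j$
indecomposable and pairwise non-isomorphic, and $s=n+1+\delta$. Moreover $\End(T)=e\Lambda e$ for
an idempotent $e\in\Lambda$.
\item The algebra $\bL=\Lambda/\Lambda e\Lambda$ is finite dimensional, and $\gldim\bL\le2$. There
are semiorthogonal decompositions
\[
D^b(\Lambda)=\langle D^b(\cA),D^b(\bL)\rangle=\langle D^b(\cA),X_1,\dots,X_N\rangle,
\qquad N=\nu-n-1-\delta,
\]
where $X_1,\dots,X_N$ is an exceptional collection of modules of finite length.
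\item For each $i$ choose a coherent $\cA$-module $F_i$ that has support $E_i$, is simple at the
generic point of $E_i$, and has no nonzero submodule of finite length. Then $T$ can be chosen so that
$\Hom(T,F_i)=0$, $\Ext^1(T_i,F_i)=k$, and $\Ext^1(T_j,F_i)=0$ for $j\ne i$.
\item There is a normal order $A_0\subset k(A)$ with the same ramification data as $A$, and a
minimal resolution $\cA_0$ of $A_0$, such that $H^0(Y,\cA_0)=A_0$ and $H^1(Y,\cA_0)=0$.
\end{enumerate}
\end{mainthm}

For a maximal order, part (3) matches the exceptional curves with all but one of the summands of
$T$. For $A=R$ and $F_i=\cO_{E_i}(-1)$ it is Wunram's correspondence.

\begin{mainthm}\label{thm:B}
Every normal order $A$ has $\nu\ge n+1+\delta$ and has at least $n+1$ permissible modules. The
following are equivalent.
\begin{enumerate}
\item $A$ is canonical.
\item $\nu=n+1+\delta$.
\item $A$ has exactly $n+1$ permissible modules.
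\item $A$ is log terminal and $D^b(\cA)\simeq D^b(\Lambda)$.
\item $A$ is log terminal and $\tau M\cong M$ for every balanced module $M$.
\item $A$ is log terminal, and every normal order in $k(A)$ with the same ramification data as $A$
is Gorenstein.
\end{enumerate}
When these hold, the permissible modules are the direct sums of the $\tau$-orbits of indecomposable
reflexive modules.
\end{mainthm}

The Gorenstein and McKay theorems of \cite{CHI} are the implications (1)$\Rightarrow$(6) and
(1)$\Rightarrow$(3). The implication (1)$\Rightarrow$(4) includes the missing type $DL_n$. The word
``every'' in (6) is needed; see Example~\ref{ex}.

Let $u_g$, for $g\in G$, be the standard basis of the twisted group algebra $k_cG$. Recall that $g$
is \emph{$c$-regular} if $u_gu_h=u_hu_g$ whenever $gh=hg$. The table of canonical orders in
\cite{CHI} reduces to the following analogue of the condition $G\subset SL_2$.

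\begin{mainthm}\label{thm:C}
The order $k[[u,v]]*_cG$ is canonical if and only if every $c$-regular element of $G$ is a
pseudo-reflection or has determinant $1$.
\end{mainthm}

Section~\ref{sec:cor} gives two further consequences. The first is a global version of
Theorem~\ref{thm:A}(2). The second concerns the commutative case. Ishii and Ueda proved their
theorem for the natural $G$-Hilbert scheme functor when $G$ is cyclic, and expected it to hold for
that functor for all small $G$. We prove that it does.

\subsection*{Method}

We attach to an Euler characteristic a torsion class $\cT$ of coherent $\cA$-modules, and use it to
extend Esnault's full sheaves \cite{Esn} to orders. Since $\nu<\infty$, an argument of Auslander and
Smal{\o} \cite{AS} produces a full sheaf without self-extensions. A universal extension, as in
\cite{VdB}, completes it to a tilting bundle. The main step, Theorem~\ref{thm:tilt}, uses the nefness
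of the canonical divisor to show that this tilting bundle is itself full. For related work on
torsion pairs and tilting bundles in relative dimension one, see \cite{Tom}.

\section{Preliminaries}

Let $U=Z\setminus\{\m\}$ and let $j\colon U\to Y$ be the inclusion. Put
$\omega=\cHom_Y(\cA,\omega_Y)$. Let $K=K_Y+\Delta_Y$ be the canonical divisor of $\cA$, and let $m$
be the degree of $k(A)$.

\subsection{Quoted facts}

\begin{itemize}
\item[(P1)] \cite[\S2]{CHI}, \cite{CI}. The scheme $Y$ is regular. The order $\cA$ is normal, agrees
with $A$ over $U$, and is maximal at each $E_i$. We have $K\cdot E_i\ge0$ for all $i$. At a closed
point, the completion of $\cA$ has global dimension $2$. It is a full matrix algebra over a ring
\[
H=\{(h_{ab})\in M_t(B): h_{ab}\in xB\text{ for }a>b\},\qquad
B=\frac{k[[u,v]]\langle x,y\rangle}{(x^l-u,\;y^l-v,\;yx-\zeta xy)},
\]
where $t,l\ge1$ and $\zeta$ is a primitive $l$th root of unity.

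\item[(P2)] \cite[\S2.2]{CHI}. In codimension one there is a natural isomorphism of bimodules
$\omega^{\otimes m}\cong\cA\otimes\cO_Y(mK)$.

\item[(P3)] A log terminal order is canonical if and only if $K\cdot E_i=0$ for all $i$. The forward
direction is \cite[Prop.~6.1]{CHI}. Conversely, the condition gives $K=f^*(K_Z+\Delta)$ by negative
definiteness. All discrepancies are then nonnegative, because $\cA$ is terminal.

\item[(P4)] \cite[\S39]{Rei}. Let $C\subset Y$ be a curve, let $J=\rad\cA_C$, and let $r_C$ be the
number of simple $\cA_C$-modules. The $r_C$ indecomposable projective modules over the completion of
$\cA_C$ are lattices in the simple module of the completed central simple algebra. The functor
$-\otimes J$ permutes them cyclically.
\end{itemize}

The \'etale local standard form of $\cA_C$ in \cite[\S2.1]{CHI} shows that its dual under the reduced
trace is $\pi^{-1}J$, where $\pi$ is a uniformiser. So $\omega_C\cong J$ as bimodules. By (P4),
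\begin{equation}\label{eq:bal}
M\text{ is balanced}\iff(\tau M)_C\cong M_C\text{ for all curves }C\subset Z.
\end{equation}
In particular $A$ is balanced, since it is normal. Reflexive modules are determined by their
restrictions to $U$, so $\tau$ is an autoequivalence of the category of reflexive modules.

\subsection{Bundles and duality}

Let $\cC$ be the category of coherent $\cA$-modules. Its Hom groups are finite over $R$, so it is a
Krull--Schmidt category. Let $\cC_c$ consist of the objects supported on $f^{-1}(\m)$, and let
$\cC_0\subset\cC_c$ consist of those of finite length. Write $\add X$ for the class of summands of
finite direct sums of copies of $X$. Write $\Fac X$ for the class of quotients of such sums.

A \emph{bundle} is a locally projective object of $\cC$. Over a reflexive order of global dimension
$2$ on a normal surface, reflexive modules are projective \cite[Prop.~2.17]{IW}. So the bundles are
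exactly the objects of $\cC$ that are reflexive over $\cO_Y$. For a bundle $L$, the $A$-module
$|L|=H^0(U,L)$ is reflexive. Every reflexive module $M$ arises in this way, from the reflexive hull
of $M\otimes_A\cA$. A bundle $T$ is \emph{tilting} if $\Ext^{>0}(T,T)=0$ and $T$ generates
$D^b(\cA)$ as a thick subcategory.

The fibres of $f$ have dimension at most one. Hence, for a bundle $L$ and $X\in\cC$,
\begin{equation}\label{eq:formal}
\Ext^{\ge2}(L,X)=0,\qquad \Ext^1(L,X)=\varprojlim_a\Ext^1(L,X/\m^aX),
\end{equation}
and $\Ext^1(L,X)$ has finite length. The second equality is the theorem on formal functions for
$\cHom(L,X)$. For $F\in\cC_c$ we have Serre duality:
\begin{equation}\label{eq:serre}
\Ext^1(F,L\otimes\omega)\cong\Ext^1(L,F)^*.
\end{equation}
To see this, put $L^\vee=\cHom_\cA(L,\cA)$. Then $L\otimes\omega=\cHom_Y(L^\vee,\omega_Y)$, so the
left side equals $\Ext^1_Y(F\otimes_\cA L^\vee,\omega_Y)$. By Grothendieck duality and local duality,
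this is dual to $H^1(Y,F\otimes_\cA L^\vee)$.

\subsection{Local multiplicities}

Let $p$ be any point of $Y$ and let $S$ be a simple $\cA_p$-module. For a bundle $L$ put
\[
\mu_S(L)=\dim_{\kappa(p)}\Hom(L_p,S)\big/\dim_{\kappa(p)}S .
\]
This is the multiplicity of $S$ in the top of $L_p$, divided by its multiplicity in the top of
$\cA_p$. As $S$ varies, these numbers determine $L_p$ up to isomorphism.

The generic point of $Y$ gives one function $\rho$, the rank over $\cA$. A curve $C$ gives functions
$\mu_{C,1},\dots,\mu_{C,r_C}$. Their mean is $\rho$, by (P4) and normality. Since $r_{E_i}=1$, the
module $|L|$ is balanced if and only if $\mu_{C,a}(L)=\rho(L)$ for all $C\subset Y$ and all $a$. We
then call $L$ balanced.

\begin{lemma}\label{lem:mult}
\begin{enumerate}
\item The $1+\delta$ functions $\rho$ and $\mu_{C,a}$, for $1\le a<r_C$, are linearly independent.
\item They have the same $\Q$-span as the functions $\mu_S$, for $S\in\cC_0$ simple.
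\item If $L$ is balanced, then $\mu_S(L)=\rho(L)$ for every simple $S\in\cC_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a curve $C\subset Z$. By (P4) we may replace one indecomposable summand of $\widehat{A_C}$ by
any other indecomposable projective, inside the same completed central simple algebra. There is a
reflexive submodule of $k(A)$ that has this completion at $C$ and agrees with $A$ at all other
curves. Passing from $A$ to this module raises one chosen $\mu_{C,a}$, lowers $\mu_{C,r_C}$, and
changes none of the other functions. This proves (1).

We claim that each $\mu_S$, for $S\in\cC_0$ simple, equals $\rho$ or some $\mu_{C,a}$. Use the model
$H$ of (P1) at the support $p$ of $S$. Let $I\subset H$ be the ideal of matrices whose diagonal entries
lie in $xB$. Then $H/I=k[[y]]^t$, and $I$ is nilpotent modulo $u$. So $I$ localises to the radical at
the height one prime $\q=(u)$ of $\widehat\cO_{Y,p}$. The $t$ indecomposable projective $H$-modules
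therefore localise to projectives with pairwise distinct simple tops. Hence $\mu_S=\mu_{S'}$ for a
simple module $S'$ over $(\widehat\cA_p)_\q$, where $\mu_{S'}$ is defined by the same formula.

Let $p'\in Y$ be the image of $\q$. By flatness it has codimension at most one. The radical of
$\cA_{p'}$ generates a nilpotent ideal of $\cA_{p'}\otimes\kappa(\q)$, so it kills $S'$. The central
idempotents of $\cA_{p'}/\rad\cA_{p'}$ remain central after extension of scalars. So $S'$ restricts
to a direct sum of copies of one simple $\cA_{p'}$-module $S''$, and $\mu_{S'}=\mu_{S''}$. This proves
the claim. The claim gives (3) and one inclusion in (2).

For the other inclusion, choose a closed point $p\in C$. If $\mu_S(L)=\mu_S(L')$ for all simple $S$
at $p$, then $L_p\cong L'_p$. So $\rho$ and $\mu_{C,a}$ agree on $L$ and $L'$. Thus, on formal
differences of bundles, $\rho$ and $\mu_{C,a}$ vanish on the common kernel of these finitely many
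$\mu_S$. They therefore lie in their span.
\end{proof}

By normality, $\omega$ is a balanced bundle of rank one. By Lemma~\ref{lem:mult}(3) it is locally
free of rank one as a right module. By symmetry the same holds on the left. Since
$\cEnd(\omega)=\cA$, the bimodule $\omega$ is invertible. The isomorphism in (P2) extends over $Y$,
because both sides are reflexive. Also $|L\otimes\omega|=\tau|L|$.

\subsection{Degree functions}

For $F\in\cC_c$, let $\ell_i(F)$ be its length over $\cA_{E_i}$, and put $\ell=\sum\ell_i$. The ring
$\cA_{E_i}$ has a unique simple module, of dimension $c_i$, say, over $k(E_i)$. So the support cycle
of $F$ is $[F]=\sum c_i\ell_i(F)E_i$. Localisation gives an exact sequence
\begin{equation}\label{eq:loc}
K_0(\cC_0)\longrightarrow K_0(\cC_c)\xrightarrow{(\ell_i)}\Z^n\longrightarrow0 .
\end{equation}

A \emph{degree function} is a homomorphism $\theta\colon K_0(\cC_c)\to\Q$ that agrees on $\cC_0$ with
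the Euler characteristic $\chi$. By \eqref{eq:loc}, the degree functions are exactly the functions
$\chi+\sum b_i\ell_i$ with $b_i\in\Q$.

\begin{lemma}\label{lem:RR}
For every degree function $\theta$ and every $F\in\cC_c$, we have
$\theta(F\otimes\omega)=\theta(F)+K\cdot[F]$.
\end{lemma}

\begin{proof}
The $\ell_i$ are invariant under $-\otimes\omega$, so we may assume $\theta=\chi$. Put
$\epsilon(F)=\chi(F\otimes\omega)-\chi(F)$. This additive function vanishes on $\cC_0$, because
$\omega$ is locally free of rank one. By \eqref{eq:loc} it is a linear combination of the $\ell_i$,
so $\epsilon(F\otimes\omega)=\epsilon(F)$. Now (P2) and Riemann--Roch give
$m\,\epsilon(F)=\chi(F\otimes\cO_Y(mK))-\chi(F)=mK\cdot[F]$.
\end{proof}

\section{Full sheaves and the tilting bundle}

Fix a degree function $\theta=\chi+\sum b_i\ell_i$, and define
\[
\cT=\{X\in\cC:\ \theta(Q)>0\text{ for every nonzero quotient }Q\in\cC_c\text{ of }X\},
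\qquad\cT_c=\cT\cap\cC_c .
\]
The class $\cT$ contains $\cC_0$ and is closed under quotients and extensions. Since
$K\cdot E_i\ge0$ for all $i$, Lemma~\ref{lem:RR} gives
\begin{equation}\label{eq:nef}
\cT\otimes\omega\subset\cT .
\end{equation}

\begin{definition}
A bundle $L$ is \emph{full} if $L\in\cT$ and $\Ext^1(F,L)=0$ for all $F\in\cT_c$.
\end{definition}

It is immediate that full bundles are closed under extensions and direct summands.

Choose an effective divisor $D$ with support $\bigcup E_i$ such that $\cO_Y(1):=\cO_Y(-D)$ is very
ample. If $n=0$, take $D=0$. For a bundle $L$ put $L_\infty=j_*j^*L=\bigcup_{d\ge0}L(-d)$. For
$F\in\cC_c$ we have $\Hom(F,L_\infty)=0$. Also $\Ext^1(F,L_\infty)=0$, since an extension $X$ of $F$ by
$L_\infty$ is split by the map $X\to j_*j^*X=L_\infty$. Hence
\begin{equation}\label{eq:infty}
\Ext^1(F,L)=\Hom(F,L_\infty/L).
\end{equation}

\begin{proposition}\label{prop:full}
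The functor $L\mapsto|L|$ is an equivalence from full bundles to reflexive $A$-modules. Every bundle
in $\cT$ embeds in a full bundle, with cokernel in $\cC_c$.
\end{proposition}

\begin{proof}
Let $L$ be any bundle. We first show that $L(d)\in\cT$ for $d\gg0$. After twisting, we may assume that
$L$ is globally generated and $H^1(L)=0$. Then every nonzero quotient $Q\in\cC_c$ of $L$ has
$\chi(Q)=h^0(Q)>0$. We have
\[
\theta(Q(d))=\chi(Q)+\sum_i\bigl(b_i-d\,c_i\,D\cdot E_i\bigr)\ell_i(Q).
\]
Since $D\cdot E_i<0$, this is positive for all such $Q$ once $d$ is large.

Next put $L_D=L/L(1)$. It has no nonzero submodule of finite length, since $L$ is locally free over
$\cO_Y$. So a nonzero submodule $F\subset L_D$ has $\ell(F)\ge1$, and
\[
\theta(F(-d))\le h^0(L_D)+\sum_i\bigl(b_i+d\,c_i\,D\cdot E_i\bigr)\ell_i(F).
\]
There is a $d_0$, independent of $F$, such that this is negative for $d>d_0$. The sheaves $L_D(-d)$
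with $d>d_0$ filter $L_\infty/L(-d_0)$. So this quotient receives no nonzero map from an object of
$\cT$.

Thus every submodule of $L_\infty$ that belongs to $\cT$ lies in the noetherian module $L(-d_0)$. A sum
of two such submodules belongs to $\cT$, so there is a largest one, $L'$. It contains $L(d)$ for
$d\gg0$, so it agrees with $L$ on $U$. Since $\cT$ is closed under quotients and extensions,
maximality gives $\Hom(\cT_c,L_\infty/L')=0$. In particular the finite length module $L'^{**}/L'$ is
zero, so $L'$ is a bundle. By \eqref{eq:infty} it is full. If $L\in\cT$, then $L\subset L'$. This
proves essential surjectivity and the last assertion.

Finally, let $L_1$ and $L_2$ be full. A map $L_1|_U\to L_2|_U$ is the same as a map
$L_1\to(L_2)_\infty$. Its image in $(L_2)_\infty/L_2$ belongs to $\cT_c$, and so is zero by
\eqref{eq:infty}. Hence the functor is fully faithful.
\end{proof}

From here to the end of Section~\ref{sec:count}, assume that $A$ is log terminal. Let $V$ be the
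direct sum of the $\nu$ indecomposable full bundles. Then $\add V$ is the class of full bundles, and
$\End(V)=\Lambda$.

\begin{lemma}\label{lem:tilt}
There is a tilting bundle $T$ such that
\[
\Fac V=\Fac T=\{X\in\cC:\Ext^1(T,X)=0\}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $P$ be a summand of $V$ that is minimal subject to $V\in\Fac P$. We show that
$\Ext^1(P,\Fac P)=0$.

Write $P=P_1\oplus P'$ with $P_1$ indecomposable, and take an extension $0\to V\to L\to P_1\to0$. The
bundle $L$ is full, so $L\in\add V\subset\Fac P$. We obtain surjections
$P_1^a\oplus P'^a\to L\to P_1$.

Suppose that no component $P_1\to P_1$ of the composite is invertible. Let $P''\subset P_1$ be the sum
of the images of all maps $P'\to P_1$, and let $\mathfrak r$ be the radical of the local ring
$\End(P_1)$. Then $P_1=P''+\mathfrak rP_1$. The submodule $P''$ is stable under $\End(P_1)$, and a
power of $\mathfrak r$ lies in $\m\End(P_1)$. Iterating gives $P_1=P''+\m P_1$. All closed points of
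$Y$ lie over $\m$, so $P_1=P''$ by Nakayama's lemma. This contradicts the minimality of $P$.

So some component is invertible, and the extension splits. Thus $\Ext^1(P,V)=0$. By
\eqref{eq:formal} the functor $\Ext^1(P,-)$ is right exact, so it vanishes on $\Fac V=\Fac P$.

\emph{Step 2.} The full bundle corresponding to $A$ is locally free of rank one, by
Lemma~\ref{lem:mult}(3). It lies in $\Fac P$, so $P$ is locally a generator. For $d\gg0$ the sheaf
$\cHom(P,\cA(d))$ is globally generated, and hence $\cA(d)\in\Fac P$.

Embed $Y$ in $\mathbb P^w_R$ by $\cO_Y(1)$. For large $d$ put
$\cG=\cA(d)\oplus\dots\oplus\cA(d+w)$, so that $\cG\in\Fac P$. By the Koszul complex, the thick
subcategory generated by $\cG$ contains every $\cA(i)$. Every $X\in\cC$ has a left resolution by finite
sums of these. We have $\Ext^{\ge4}=0$ on $\cC$, by the local-to-global spectral sequence. So $X$ is a
summand in $D^b(\cA)$ of a finite truncation of its resolution. Thus $\cG$ generates $D^b(\cA)$.

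\emph{Step 3.} A finite set of generators of the $R$-module $\Ext^1(\cG,P)$ defines an extension
\[
0\to P^a\to\cG'\to\cG\to0 .
\]
Since $\Ext^1(P,P)=0$, we get $\Ext^1(\cG',P)=0$. For the same reason, a surjection $P^b\to\cG$ lifts to
$\cG'$, so $\cG'\in\Fac P$. Put $T=P\oplus\cG'$. Then $\Fac T=\Fac P$, and $\Ext^1(T,\Fac P)=0$ by
right exactness. Also $T$ generates $D^b(\cA)$. So $T$ is tilting.

Suppose that $\Ext^1(T,X)=0$. Let $X'\subset X$ be the sum of the images of all maps $T\to X$. Then
$X'\in\Fac T$, so $\Ext^1(T,X')=0$. It follows that $\RHom(T,X/X')=0$, and so $X=X'\in\Fac T$.
\end{proof}

Discarding repeated summands, write $T=T_1\oplus\dots\oplus T_s$, with the $T_j$ indecomposable and
pairwise non-isomorphic.

\begin{theorem}\label{thm:tilt}
Both $T$ and $T\otimes\omega$ are full, and $\cT=\Fac T$. An object $L\in\cT$ lies in $\add T$ if and
only if $\Ext^1(L,\cT)=0$. There is an exact sequence
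\begin{equation}\label{eq:res}
0\to T^1\to T^0\to V\to0,\qquad T^0,T^1\in\add T .
\end{equation}
\end{theorem}

\begin{proof}
We have $T\in\Fac V\subset\cT$, so $T\otimes\omega\in\cT$ by \eqref{eq:nef}.
Proposition~\ref{prop:full} gives an exact sequence
\[
0\to T\otimes\omega\to L\to Q\to0
\]
with $L$ full and $Q\in\cC_c$. Being a quotient of $L$, the sheaf $Q$ lies in $\Fac V=\Fac T$. So
\eqref{eq:serre} gives $\Ext^1(Q,T\otimes\omega)=\Ext^1(T,Q)^*=0$, and the sequence splits. As $L$ is
torsion free, $Q=0$. Thus $T\otimes\omega$ is full.

For $F\in\cT_c$ we now get $\Ext^1(T,F)=\Ext^1(F,T\otimes\omega)^*=0$. By \eqref{eq:formal},
$\Ext^1(T,X)=0$ for all $X\in\cT$. So $\cT=\Fac T$ by Lemma~\ref{lem:tilt}. Moreover
$F\otimes\omega\in\cT_c$ by \eqref{eq:nef}, so
\[
\Ext^1(F,T)=\Ext^1(F\otimes\omega,T\otimes\omega)=0 .
\]
Thus $T$ is full.

Let $L\in\cT$. Generators of the $R$-module $\Hom(T,L)$ define a surjection $T^0\to L$ with
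$T^0\in\add T$. Its kernel $L'$ satisfies $\Ext^1(T,L')=0$, so $L'\in\cT$. If $\Ext^1(L,\cT)=0$, the
surjection splits and $L\in\add T$. The converse was shown above. Finally take $L=V$. For $X\in\cT$, the
group $\Ext^1(L',X)$ embeds in $\Ext^2(V,X)=0$. So $L'\in\add T$, which gives \eqref{eq:res}.
\end{proof}

\section{The semiorthogonal decomposition}\label{sec:sod}

By Theorem~\ref{thm:tilt}, $T$ is a summand of $V$. Let $e\in\Lambda=\End(V)$ be the projection onto
it. Put $\Gamma=\End(T)=e\Lambda e$ and $\bL=\Lambda/\Lambda e\Lambda$.

The kernel of a map of reflexive $A$-modules is reflexive. Hence the kernel of a map of finitely
generated projective $\Lambda$-modules is projective, and $\gldim\Lambda\le2$. This is Auslander's
argument. Applying $\Hom(T,-)$ to \eqref{eq:res} shows that $\Lambda e=\Hom(T,V)$ has projective
dimension at most $1$ over $\Gamma$. Every finitely generated $\Gamma$-module has the form $Xe$ for a
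finitely generated $\Lambda$-module $X$. Therefore $\gldim\Gamma\le3$. As $T$ is tilting, we obtain an
$R$-linear equivalence
\begin{equation}\label{eq:equiv}
\RHom(T,-)\colon D^b(\cA)\xrightarrow{\ \sim\ }D^b(\Gamma).
\end{equation}

\begin{proposition}\label{prop:sod}
The functor $\Phi=\RHom(V,-)\colon D^b(\cA)\to D^b(\Lambda)$ is fully faithful, and so is the
restriction functor $D^b(\bL)\to D^b(\Lambda)$. We have
\[
D^b(\Lambda)=\langle\Phi D^b(\cA),D^b(\bL)\rangle .
\]
The algebra $\bL$ is finite dimensional and $\gldim\bL\le2$. The category $D^b(\bL)$ has a full
exceptional collection consisting of $\nu-s$ modules.
\end{proposition}

\begin{proof}
The left adjoint of $\Phi$ is $\Psi=-\otimes^{\mathbf L}_\Lambda V$. Since $\RHom(T,V)=\Lambda e$, the
equivalence \eqref{eq:equiv} identifies $\Psi$ with $X\mapsto Xe$. It therefore identifies $\Phi$ with
$\RHom_\Gamma(\Lambda e,-)$. The counit is an isomorphism, because
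$\RHom_\Gamma(\Lambda e,X)e=\RHom_\Gamma(e\Lambda e,X)=X$. So $\Phi$ is fully faithful, and
$D^b(\Lambda)=\langle\Phi D^b(\cA),\ker\Psi\rangle$. Here $\ker\Psi$ consists of the complexes whose
cohomology modules are $\bL$-modules.

Apply $\Hom(V,-)$ to \eqref{eq:res}. Every map $T\to V$ lifts to $T^0$, since $\Ext^1(T,T^1)=0$. So the
image of $\Hom(V,T^0)$ in $\Lambda$ is $\Lambda e\Lambda$. We get an exact sequence
\[
0\to\Hom(V,T^1)\to\Hom(V,T^0)\to\Lambda\to\bL\to0,
\]
and an embedding $\bL\subset\Ext^1(V,T^1)$. The embedding shows that $\bL$ is finite dimensional.

The first two terms of the sequence lie in $\add(e\Lambda)$, and $e\Lambda\otimes_\Lambda\bL=0$. Hence
$\Tor^\Lambda_i(\bL,\bL)=0$ for $i>0$. By \cite[Thm.~4.4]{GL}, this implies that Ext groups between
$\bL$-modules are the same over $\bL$ as over $\Lambda$, both for left modules and for right modules. So
$D^b(\bL)\to D^b(\Lambda)$ is fully faithful with image $\ker\Psi$, and
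$\gldim\bL\le\gldim\Lambda\le2$.

By a theorem of Dlab and Ringel \cite{DR}, a finite dimensional algebra of global dimension at most $2$
is quasi-hereditary. The standard modules of a quasi-hereditary algebra over $k$ form a full
exceptional collection \cite{CPS}. There is one standard module for each simple module, and $\bL$ has
$\nu-s$ simple modules.
\end{proof}

\section{Counting summands: proof of Theorem~\ref{thm:A}}\label{sec:count}

The equivalence \eqref{eq:equiv} is $R$-linear, so it preserves the property of being killed by a power
of $\m$. It therefore matches complexes with cohomology in $\cC_c$ and complexes with cohomology of
finite length. Let $\Sigma_1,\dots,\Sigma_s\in D^b(\cA)$ correspond to the simple $\Gamma$-modules. Then
the classes of the $T_j$ and of the $\Sigma_j$ are dual bases for the Euler pairing
\[
\chi(-,-)\colon K_0(\cC)\times K_0(\cC_c)\to\Z .
\]

\begin{proof}[Proof of Theorem~\ref{thm:A}(1) and (2)]
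Under this pairing, a simple object $S\in\cC_0$ corresponds to the function
$L\mapsto(\dim_kS)\,\mu_S(L)$ on bundles. By Lemma~\ref{lem:mult}, the image of $K_0(\cC_0)$ in
$K_0(\cC_c)\cong\Z^s$ has rank $1+\delta$. So \eqref{eq:loc} gives $s=n+1+\delta$. The other assertions
are Theorem~\ref{thm:tilt} and Proposition~\ref{prop:sod}.
\end{proof}

So far $\theta$ has been arbitrary. We obtain parts (3) and (4) by choosing it.

\begin{lemma}\label{lem:pos}
We have $\theta(\Sigma_j)\ge0$ for all $j$. If $\theta(\Sigma_j)=0$, then $\Sigma_j=F[1]$ for some
$F\in\cC_c$ with $\ell(F)\ge1$.
\end{lemma}

\begin{proof}
Put $X=\Sigma_j$. There are exact sequences
\[
0\to\Ext^1(T,\mathcal H^{i-1}X)\to\Hom(T,X[i])\to\Hom(T,\mathcal H^iX)\to0 .
\]
They show that $\mathcal H^iX=0$ for $i\ne-1,0$, that $\mathcal H^0X\in\cT_c$, and that
$F=\mathcal H^{-1}X$ satisfies $\Hom(T,F)=0$. So $F$ has no nonzero submodule in $\cT$.

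Suppose that $\theta(F)>0$. Among the submodules $F'\subset F$ with $\theta(F')>0$, choose one with
$\ell(F')$ minimal. Let $F''\subsetneq F'$. If $\ell(F'')<\ell(F')$, then $\theta(F'')\le0$. Otherwise
$F'/F''$ has finite length. In both cases $\theta(F'/F'')>0$. So $F'\in\cT$, a contradiction.

Hence $\theta(X)=\theta(\mathcal H^0X)-\theta(F)\ge0$, and equality forces $\mathcal H^0X=0$. In that
case $F\ne0$. Since $\cC_0\subset\cT$, it follows that $\ell(F)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(3)]
Take $b_i=-\chi(F_i)$, so that $\theta(F_i)=0$. A nonzero submodule of $F_i$ has finite colength, and so
has $\theta\le0$. Thus $\Hom(T,F_i)=0$, and $F_i[1]$ corresponds to a $\Gamma$-module of finite length.
By Lemma~\ref{lem:pos}, each of its composition factors has $\theta=0$, and has the form $F[1]$ with
$\ell(F)\ge1$. Since $\ell(F_i)=1$, there is only one factor. The $F_i$ have distinct supports, so after
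renumbering $F_i[1]=\Sigma_i$ for $1\le i\le n$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(4)]
Take $\theta=\chi=\chi(\cA,-)$. By Lemma~\ref{lem:pos} we can form the bundle
\begin{equation}\label{eq:P0}
P_0=\bigoplus_jT_j^{\oplus\chi(\Sigma_j)}\in\add T .
\end{equation}
By the duality of the two bases, $P_0$ has the same class as $\cA$ in $K_0(\cC)$. So $\mu_S(P_0)=1$ for
all simple $S\in\cC_0$, and $P_0$ is locally free of rank one.

Put $M_0=|P_0|$, $A_0=\End_A(M_0)$ and $\cA_0=\cEnd_\cA(P_0)$. A generic trivialisation of $P_0$ makes
$A_0$ a reflexive order in $k(A)$. The order $\cA_0$ is locally isomorphic to $\cA$, and it agrees with
$A_0$ over $U$. So $A_0$ is normal with the same ramification data as $A$, and $\cA_0$ is terminal with
canonical divisor $K$. As $P_0$ is full, $H^0(\cA_0)=A_0$. Hence $\cA_0$ is a minimal resolution of $A_0$.
Finally $H^1(\cA_0)=\Ext^1(P_0,P_0)=0$.
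\end{proof}

\section{Canonical orders: proof of Theorem~\ref{thm:B}}

\begin{lemma}\label{lem:crep}
Let $A$ be log terminal. If some nonzero bundle $L$ satisfies $L\otimes\omega\in\add L$, then $A$ is
canonical.
\end{lemma}

\begin{proof}
The autoequivalence $-\otimes\omega$ permutes the finitely many indecomposable objects of $\add L$. By
(P2), $L\otimes\cO_Y(amK)\cong L$ for some $a>0$. Taking determinants over $\cO_Y$ gives $K\cdot E_i=0$
for all $i$. Now apply (P3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose first that $A$ is not log terminal, so that $\nu=\infty$. Any reflexive module $M$ is a summand
of $\bigoplus_{a=0}^{m-1}\tau^aM$, which is balanced by (P2) and \eqref{eq:bal}. So every indecomposable
reflexive module is a summand of a permissible module. There are therefore infinitely many permissible
modules. Both inequalities hold, and all six conditions fail.

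Now let $A$ be log terminal, and take $\theta=\chi$.

\emph{The inequalities.} We have $\nu\ge s=n+1+\delta$. Identify isomorphism classes of reflexive
modules with $\mathbb N^\nu$. By Lemma~\ref{lem:mult}(1), the balanced modules are cut out by $\delta$
independent linear equations. The vector $(1,\dots,1)$ is $\tau$-invariant, and hence balanced. So the
balanced modules span a space of dimension $\nu-\delta$. They are sums of permissible modules, so
\[
\#\{\text{permissible modules}\}\ \ge\ \nu-\delta\ \ge\ n+1 .
\]
This also proves (3)$\Rightarrow$(2).

(1)$\Rightarrow$(2). By (P3) and Lemma~\ref{lem:RR}, $\cT\otimes\omega=\cT$. So for $F\in\cT_c$ we have
\[
\Ext^1(V,F)^*=\Ext^1(F,V\otimes\omega)=\Ext^1(F\otimes\omega^{-1},V)=0 .
\]
By \eqref{eq:formal}, $\Ext^1(V,\cT)=0$. Theorem~\ref{thm:tilt} gives $V\in\add T$, so $\nu=s$.

(2)$\Rightarrow$(1). Here $V=T$. Since $T\otimes\omega$ is full, it lies in $\add T$. Apply
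Lemma~\ref{lem:crep}.

(2)$\Leftrightarrow$(4). If $\nu=s$, then $\Gamma=\Lambda$ and \eqref{eq:equiv} gives (4). Conversely,
the Grothendieck groups of the two categories have ranks $s$ and $\nu$.

(1)$\Rightarrow$(5). Let $M\ne0$ be balanced and let $L$ be its full bundle. By Lemma~\ref{lem:mult}(3),
$\chi(L,-)/\rho(L)$ is a degree function. Lemma~\ref{lem:RR} and (P3) then give
\[
\chi(L\otimes\omega,F)=\chi(L,F\otimes\omega^{-1})=\chi(L,F)\qquad\text{for all }F\in\cC_c .
\]
So $L$ and $L\otimes\omega$ have the same class in $K_0(\cC)$. Both lie in $\add T$, because $V=T$ and
$T\otimes\omega$ is full. The classes of the $T_j$ are linearly independent, so
$L\otimes\omega\cong L$. Hence $\tau M\cong M$.

(1)$\Rightarrow$(3). By (5) and \eqref{eq:bal}, a reflexive module is balanced if and only if it is
$\tau$-invariant. So the permissible modules are the sums of the $\tau$-orbits of indecomposables. These
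are linearly independent, so their number is $\nu-\delta$. By (2) this equals $n+1$.

(1)$\Rightarrow$(6). Taking $M=A$ in (5) gives $\omega_A\cong A$ as right modules. The opposite order is
also canonical, which gives the isomorphism on the left. So every canonical order is Gorenstein. Every
order in (6) is canonical, because it has the same ramification divisor and Brauer class as $A$.

(5) or (6) $\Rightarrow$(1). Take $P_0$ as in \eqref{eq:P0}, with $M_0=|P_0|$ and $A_0=\End_A(M_0)$. We
claim that $\tau M_0\cong M_0$. Under (5) this holds because $M_0$ is balanced.

Assume (6). The module $M_0$ is locally free of rank one over $U$. So $\Hom_A(M_0,-)$ is an equivalence
from reflexive $A$-modules to reflexive $A_0$-modules. Over $U$ we have
\[
\omega_{A_0}=\cHom_Z(M_0\otimes_AM_0^\vee,\omega_Z)=\cHom_A(M_0,M_0\otimes_A\omega_A).
\]
By reflexivity, $\omega_{A_0}=\Hom_A(M_0,\tau M_0)$. Since $A_0$ is Gorenstein, this right module is
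isomorphic to $\Hom_A(M_0,M_0)$. The claim follows.

Both $P_0$ and $P_0\otimes\omega$ are full, by Theorem~\ref{thm:tilt}. So Proposition~\ref{prop:full}
gives $P_0\otimes\omega\cong P_0$. By Lemma~\ref{lem:crep}, $A$ is canonical.
\end{proof}

\section{The group criterion: proof of Theorem~\ref{thm:C}}

Let $R'=k[[u,v]]$, $R=R'^G$ and $A=R'*_cG$. We recall some standard properties of this crossed product.
It is a reflexive $R$-order, and it is hereditary in codimension one by Maschke's theorem. Its reflexive
modules are projective. They are the modules $W\otimes R'$, where $W$ is a finite dimensional
$k_cG$-module. Equivariantly, $\omega_{R'}=R'\otimes\det$, where $\det$ is the determinant on $ku+kv$. So
$\omega_A=\Hom_{R'}(A,\omega_{R'})$ is the bimodule $A$ twisted by this character. In particular
$\omega_A$ is free of rank one on each side, so $A$ is normal. It is log terminal because $\nu<\infty$.
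The functor $\tau$ acts by $W\mapsto W\otimes\det^{\pm1}$, and the sign will not matter.

The nontrivial inertia groups of height one primes of $R'$ are the pointwise stabilisers of lines of
reflection. They are cyclic, and their non-identity elements are exactly the pseudo-reflections of $G$.
For such a group $I$ we have $k_cI\cong k^{|I|}$.

\begin{lemma}\label{lem:group}
The following are equivalent.
\begin{enumerate}
\item $W\otimes R'$ is balanced.
\item For each inertia group $I$, the simple $k_cI$-modules occur equally often in $W$.
\item $\tr(u_g|W)=0$ for every pseudo-reflection $g\in G$.
\end{enumerate}
\end{lemma}

Condition (2) is the eigenspace condition used to count permissible modules in \cite[\S8]{CHI}.

\begin{proof}
Let $\q\subset R'$ be a height one prime over $\p\subset R$, with decomposition group $G_\q$ and inertia
group $I$. The projective module $(W\otimes R')_\p$ is determined by its reduction modulo $\rad R'_\p$.
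It is therefore determined by the $\kappa(\q)*_cG_\q$-module $W\otimes\kappa(\q)$. For two such modules
$X$ and $X'$, Galois descent for $G_\q/I$ gives
\[
\Hom_{\kappa(\q)*_cG_\q}(X,X')\otimes_{\kappa(\p)}\kappa(\q)=\Hom_{\kappa(\q)*_cI}(X,X').
\]
Since $\kappa(\p)$ is infinite, $X$ and $X'$ are isomorphic if and only if their restrictions to $I$ are.
So the isomorphism classes of $(W\otimes R')_\p$ and of $W|_I$ determine each other.

A module $M$ is balanced at $\p$ if and only if $M_\p^a\cong A_\p^b$ for some $a>0$ and $b\ge0$. The
module $A$ corresponds to $W=k_cG$, which is free over $k_cI$. This proves (1)$\Leftrightarrow$(2). The
equivalence (2)$\Leftrightarrow$(3) is the character theory of the cyclic group $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A \emph{trace function} is a linear form on $k_cG$ that vanishes on commutators. Since $k_cG$ is
semisimple, the characters of the simple modules are a basis of the trace functions. Conjugating by the
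$u_h$ shows that a trace function vanishes at $u_g$ unless $g$ is $c$-regular. It also shows that, for
$c$-regular $g$, there is a trace function $\phi_g$ supported on the conjugacy class of $g$ with
$\phi_g(u_g)\ne0$.

Suppose that every $c$-regular element is a pseudo-reflection or has determinant $1$. By
Lemma~\ref{lem:group}, the character of a balanced $W$ is supported on $G\cap SL_2$. So
$W\otimes\det\cong W$, and $A$ is canonical by Theorem~\ref{thm:B}(5).

Conversely, let $A$ be canonical, and let $g$ be $c$-regular but not a pseudo-reflection. Consider the
space of trace functions that vanish on all pseudo-reflections. In the basis of simple characters, it is
cut out by the equations of Lemma~\ref{lem:group}(2), which have integer coefficients. So it is spanned
by virtual characters. Adding multiples of the regular character, we see that it is spanned by
characters of balanced modules. By Theorem~\ref{thm:B}(5), these characters are fixed by multiplication
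by $\det$. The space contains $\phi_g$, so $\det(g)=1$.
\end{proof}

Every log terminal order has the same ramification divisor and Brauer class as some $R'*_cG$
\cite[\S\S3--5]{CHI}. So Theorem~\ref{thm:C} decides, for every log terminal order, whether it is
canonical.

\begin{example}\label{ex}
For the canonical types $A_{1,2,\xi}$, $B_n$, $BL_n$ and $BD_n$, the table in \cite[Thm.~6.5]{CHI} gives
$\delta=2,2,1,1$. For the other types in that theorem, $\delta=0$. Theorem~\ref{thm:B} gives
$\nu=4,\ n+3,\ n+2,\ n+2$ in the first four cases and $\nu=n+1$ otherwise. This agrees with the
computations in \cite[\S8]{CHI}.

Now let $G=\mu_3\times\mu_3$ act diagonally, and let $c$ be trivial. The order $R'*G$ is Gorenstein and
log terminal. By Theorem~\ref{thm:C} it is not canonical. Its minimal resolution is a single blow-up, and
$\nu=9$, $\delta=4$. So $T$ has $6$ summands, and the exceptional collection has length $3$. By
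Theorem~\ref{thm:B}, some normal order with these ramification data is not Gorenstein. An example of this
behaviour was found by hand in \cite[\S8.9]{CHI}.
\end{example}

\section{Two consequences}\label{sec:cor}

\begin{corollary}\label{cor:global}
Let $\cB$ be a normal order on a normal quasi-projective surface $Z$ over $k$. Assume that its
completions at closed points have global dimension $2$. Let $f\colon(Y,\cA)\to(Z,\cB)$ be its minimal
resolution. Then
\[
D^b(\cB)=\langle D^b(\cA),X_1,\dots,X_N\rangle
\]
for an exceptional collection of modules of finite length. Moreover $N=0$ if and only if $\cB$ is
canonical.
\end{corollary}

\begin{proof}
Let $z$ be one of the finitely many points over which $f$ is not an isomorphism, and put
$A=\widehat\cB_z$. Base change to $\widehat\cO_{Z,z}$ preserves the completed local rings along
$f^{-1}(z)$ and the numbers $K\cdot E_i$. So it gives the minimal resolution of $A$. Every reflexive
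$A$-module is projective. Hence $A$ is log terminal, and the full bundle $V_z$ with $|V_z|=A$ contains
every indecomposable full bundle as a summand. Also $\End(V_z)=A$. By Morita equivalence,
Proposition~\ref{prop:sod} holds with $(V_z,A)$ in place of $(V,\Lambda)$.

Choose an effective exceptional divisor $D'$ on $Y$ so large that each $V_z$ lies between the pullbacks
of $\cA(-D')$ and $\cA(D')$. The sheaf $\cA(D')/\cA(-D')$ is unchanged by these base changes. So there is
a unique $\cA$-module $\mathcal V$ with $\cA(-D')\subset\mathcal V\subset\cA(D')$ that pulls back to each
$V_z$. By faithful flatness, $\mathcal V$ is locally projective and is stable under left multiplication
by $f^{-1}\cB$. Define an adjoint pair of functors between $D^b(\cB)$ and $D^b(\cA)$ by
\[
\Psi=f^{-1}(-)\otimes^{\mathbf L}_{f^{-1}\cB}\mathcal V,\qquad
\Phi=\mathbf Rf_*\cHom_\cA(\mathcal V,-).
\]

Both functors commute with flat base change on $Z$, and both are the identity away from the points $z$.
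By Proposition~\ref{prop:sod}, the counit $\Psi\Phi\to\mathrm{id}$ becomes an isomorphism after completion
at each $z$. So it is an isomorphism, and $D^b(\cB)=\langle\Phi D^b(\cA),\ker\Psi\rangle$.

Objects of $\ker\Psi$ are supported at the points $z$, and the category of complexes with such support is
unchanged by completion. So $\ker\Psi$ is the orthogonal sum of the local kernels. Each local kernel has
a full exceptional collection, by Proposition~\ref{prop:sod}. By Theorem~\ref{thm:B} and (P3), they all
vanish if and only if $K\cdot E=0$ for every exceptional curve $E$. This holds if and only if $\cB$ is
canonical.
\end{proof}

The last result confirms the expectation stated in the introduction of \cite{IU}.

\begin{corollary}
Let $G\subset GL_2(\mathbb C)$ be a finite small subgroup, and let $Y_G$ be the $G$-Hilbert scheme of
$\mathbb A^2$. Let $\Phi_G\colon D^b(Y_G)\to D^b([\mathbb A^2/G])$ be the functor defined by the universal
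family. Then
\[
D^b([\mathbb A^2/G])=\langle X_1,\dots,X_N,\Phi_GD^b(Y_G)\rangle,
\]
where $X_1,\dots,X_N$ is an exceptional collection of sheaves and $N$ is the number of non-special
irreducible representations of $G$.
\end{corollary}

\begin{proof}
Put $R'=\mathbb C[[u,v]]$ and $A=R=R'^G$, so that $\cA=\cO_Y$. An irreducible representation $W$ is
\emph{special} if the bundle $L_W=f^*\bigl((W^\vee\otimes R')^G\bigr)/\text{torsion}$ satisfies
$\Ext^1(L_W,\cO_Y)=0$. By \cite[\S1, Prop.~1.1]{IU}, the functor $\Phi_G$ is an admissible embedding, and
the right orthogonal of its image is generated by the sheaves $\cO_0\otimes W$ with $W$ non-special. We
must find a full exceptional collection in this orthogonal.

Take $\theta=\chi$. Since $H^1(\cO_Y)=0$, every globally generated sheaf lies in $\cT$. Conversely, let
$X\in\cT$, and let $X'$ be the subsheaf generated by its global sections. Then $X/X'\in\cC_c$, and
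$H^0(X/X')=0$ because $H^1(X')=0$. So $\chi(X/X')\le0$, and $X=X'$. Thus $\cT=\Fac\cO_Y$.

By \eqref{eq:infty}, a full bundle $L$ satisfies $H^0(L_\infty/L)=0$. So $L$ is generated by
$H^0(L)=|L|$. The indecomposable reflexive $R$-modules are the $(W^\vee\otimes R')^G$ \cite{Aus}, so the
indecomposable full bundles are the $L_W$. By Theorem~\ref{thm:tilt}, $L_W\in\add T$ if and only if $W$ is
special.

We have $\End_R(R')=R'*G$ \cite{Aus}. So equivariant sheaves supported at the origin are the same as left
$\Lambda$-modules of finite length. The sheaves $\cO_0\otimes W$ with $W$ non-special correspond to the
simple left $\bL$-modules. By the comparison of Ext groups in the proof of Proposition~\ref{prop:sod},
they generate a copy of $D^b(\bL^{\mathrm{op}})$. The algebra $\bL^{\mathrm{op}}$ has global dimension at
most $2$, so it is quasi-hereditary. Its standard modules give the required collection.
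\end{proof}

\end{document}
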